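\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\title{A short proof of the existence of positive solutions to
quasi-linear elliptic equations with exponential growth in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Y.~Yang's existence and multiplicity theorems for the
$N$-Laplace equation in $\R^N$ with a singular weight and critical exponential
growth. Testing the equation with $\min\{u,k\}$, for one fixed $k$, bounds the
Dirichlet energy of a Palais--Smale sequence on $\{u>k\}$ in terms of its
level. This gives strong convergence below the critical level directly. No
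concentration-compactness lemma and no pointwise convergence of gradients is
needed, and the required exponential integrability is proved in a few lines.

\medskip
\noindent\emph{Keywords:} $N$-Laplace equation, exponential growth,
Palais--Smale condition, truncation.

\noindent\emph{MSC:} 35J20, 35J92, 35B33, 46E35.
\end{abstract}

\section{Introduction}

Let $N\ge2$, $N'=N/(N-1)$ and $\Delta_Nu=\operatorname{div}(|\nabla u|^{N-2}\nabla u)$.
On a bounded domain, the inequalities of Trudinger \cite{Tr} and Moser \cite{Mo}
make the Dirichlet problem for $-\Delta_Nu=f(x,u)$ variational for
nonlinearities growing like $e^{\alpha|u|^{N'}}$. Existence at this critical
growth goes back to Adimurthi \cite{Ad} and de Figueiredo--Miyagaki--Ruf
\cite{FMR}. In the whole space it was studied by Cao \cite{Cao}, do \'O
\cite{dO} and do \'O--Medeiros--Severo \cite{dOMS}, and with a singular weight
by Adimurthi--Yang \cite{AY}.

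Our subject is the equation
\begin{equation}\label{P}
-\Delta_Nu+V(x)|u|^{N-2}u=\frac{f(x,u)}{|x|^\beta}+\eps h\quad\text{in }\R^N,
\qquad 0\le\beta<N,\quad \eps\ge0,
\end{equation}
under the hypotheses of Yang \cite{Y}. The potential $V$ is continuous and satisfies
\begin{itemize}
\item[$(V_1)$] $V\ge V_0$ for a constant $V_0>0$;
\item[$(V_2)$] $\int_{\R^N}V^{-1/(N-1)}dx<\infty$.
\end{itemize}
Put $m(r)=\max_{|x|\le r}V(x)$ and $F(x,s)=\int_0^sf(x,t)\,dt$. The function
$f:\R^N\times\R\to\R$ is continuous. There are positive constants
$\alpha_0,b_1,b_2,R_0,M_0$ and $\mu>N$ such that, for all $x\in\R^N$,
\begin{itemize}
\item[$(H_1)$] $|f(x,s)|\le b_1s^{N-1}+b_2\big(e^{\alpha_0s^{N'}}
-\sum_{j=0}^{N-2}\alpha_0^js^{jN'}/j!\big)$ for $s>0$;
\item[$(H_2)$] $0<\mu F(x,s)\le sf(x,s)$ for $s>0$;
\item[$(H_3)$] $F(x,s)\le M_0f(x,s)$ for $s\ge R_0$;
\item[$(H_5)$] $\liminf_{s\to+\infty}sf(x,s)e^{-\alpha_0s^{N'}}=\beta_0>\mathcal M$
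uniformly in $x$, where
\[
\mathcal M=\inf_{r>0}\frac{(N-\beta)^N}{\alpha_0^{N-1}r^{N-\beta}}
\exp\Big((N-\beta)\,m(r)\frac{(N-2)!}{N^N}r^N\Big).
\]
\end{itemize}
We keep the labels of \cite{Y}. The remaining hypothesis $(H_4)$ of that paper,
an upper bound for $F(x,s)/s^N$ near $s=0$, will not be needed.

Let $E$ be the reflexive Banach space of all $u\in W^{1,N}(\R^N)$ for which
\[
\|u\|^N=\int_{\R^N}\big(|\nabla u|^N+V|u|^N\big)dx<\infty .
\]
A weak solution is a function $u\in E$ that satisfies \eqref{P} when tested
against every element of $E$. As in \cite{Y}, it is called \emph{positive} if
$u\ge0$ almost everywhere. For $h\in E^*$, the condition $h\ge0$ means that
$\langle h,\varphi\rangle\ge0$ whenever $\varphi\ge0$. We prove both main
theorems of \cite{Y}.

\begin{theorem}\label{T1}
Under $(V_1)$, $(V_2)$, $(H_1)$--$(H_3)$ and $(H_5)$, equation \eqref{P} with
$\eps=0$ has a nontrivial positive weak solution of mountain-pass type. Its
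energy equals the mountain-pass level.
\end{theorem}

\begin{theorem}\label{T2}
Under the same hypotheses, let $h\in E^*$, $h\ge0$, $h\ne0$. Then for all
sufficiently small $\eps>0$, equation \eqref{P} has two distinct positive weak
solutions, one of positive and one of negative energy.
\end{theorem}

The proof in \cite{Y} rests on the singular Trudinger--Moser inequality of
\cite{AY} and on a study of the weak limit of a Palais--Smale sequence. One
proves $L^1$ convergence of the nonlinear terms, in the manner of \cite{FMR},
and almost everywhere convergence of the gradients, in order to see that the
limit is a solution. One argument then shows that the limit is not zero when
$\eps=0$. Another, based on a version of Lions' lemma \cite{Li}, shows that it
differs from the local minimizer when $\eps>0$. Lam--Lu \cite{LL} follow the
same scheme for more general potentials and nonlinearities. Li--Lu--Zhu
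\cite{LLZ} found a simple proof of Lions' lemma by truncation, which Zhang--Chen
\cite{ZC} applied to \eqref{P} with $\eps=0$. The more recent treatment of
bounded domains by Ho--Perera \cite{HP} also identifies the weak limit first
and then excludes zero.

We replace this analysis by one inequality. For $k=\max\{R_0,\mu M_0\}$,
hypotheses $(H_2)$ and $(H_3)$ say together that
\begin{equation}\label{AR}
\mu F(x,s)\le\min\{s,k\}\,f(x,s)\qquad(s\ge0).
\end{equation}
So the usual proof that Palais--Smale sequences are bounded can be run with the
test function $\min\{u,k\}$ in place of $u$. It then also bounds
$\int_{\{u>k\}}|\nabla u|^N$, with exactly the constant needed for compactness
(Lemma \ref{PS}). We also estimate the min-max value with a single Moser
function, without passing to a limit (Lemma \ref{level}).

Several ingredients are borrowed. Lemma \ref{emb} is essentially
\cite[Lemma 2.4]{Y}. The estimate \eqref{rad} and the function in Lemma
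\ref{level} are Moser's \cite{Mo}, and their use in such problems follows
\cite{Ad,FMR,Y}. Exponential integrability is deduced from the energy of
$(u-k)^+$ in \cite{LLZ}, where that energy is controlled through the weak
limit. Truncated test functions are familiar from Boccardo--Murat \cite{BM} and
from blow-up analysis \cite{LR}. The new point, as far as we know, is to combine
such a test function with \eqref{AR}. Apart from textbook facts on Sobolev spaces
and functional analysis, we quote only the rearrangement inequalities
\eqref{rearr} and the mountain-pass theorem.

Since $f(x,0)=0$ by $(H_1)$, we may redefine $f(x,s)=0$ for $s<0$. Then $f$ is
continuous and nonnegative, and \eqref{AR} holds for all real $s$. Testing the
modified equation with $\min\{u,0\}$ gives
$\|\min\{u,0\}\|^N=\eps\langle h,\min\{u,0\}\rangle\le0$. Its weak solutions are
therefore positive and solve the original equation. From now on we fix
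$h\ge0$, with $h=0$ allowed.

Section 2 contains the integrability estimates and Section 3 the properties of
the energy functional. The two theorems are deduced in Sections 4 and 5.

\section{Basic estimates}

We write $d\nu=|x|^{-\beta}dx$, and $|\cdot|_p$ for the norm of $L^p(\nu)$. Let
$B_r=\{|x|<r\}$, let $\omega$ be the area of the unit sphere of $\R^N$, and set
\[
K=\omega\Big(\frac{N-\beta}{\alpha_0}\Big)^{N-1},\qquad
D_k(u)=\int_{\{u>k\}}|\nabla u|^Ndx .
\]

\begin{lemma}\label{emb}
The embedding $E\subset L^p(\nu)$ is compact for $1\le p<\infty$.
\end{lemma}

\begin{proof}
H\"older's inequality gives
$\int_{|x|>R}|u|\,dx\le\big(\int_{|x|>R}V^{-1/(N-1)}dx\big)^{1/N'}\|u\|$.
By $(V_2)$ and Rellich's theorem, $E\subset L^1(dx)$ is compact. By $(V_1)$ and
Sobolev's theorem, $E\subset L^p(dx)$ is continuous for $N\le p<\infty$.
Interpolation makes it compact for all $1\le p<\infty$. Finally,
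$|x|^{-\beta}\in L^t(B_1)$ for some $t>1$, so that
$|u|_p^p\le\|u\|_{L^p(dx)}^p+C\|u\|_{L^{pt'}(dx)}^p$.
\end{proof}

Call a set $S\subset E$ \emph{subcritical} if it is bounded and
$\sup_{u\in S}D_k(u)<K$ for some $k>0$. We shall use twice that
\begin{equation}\label{cheb}
|\{u>k\}|\le V_0^{-1}k^{-N}\|u\|^N .
\end{equation}

For $0\le v\in W^{1,N}(\R^N)$, let $v^*$ be the symmetric decreasing
rearrangement. The P\'olya--Szeg\H o and Hardy--Littlewood inequalities (see
\cite{Ba}) state that $v^*\in W^{1,N}(\R^N)$ and
\begin{equation}\label{rearr}
\int|\nabla v^*|^Ndx\le\int|\nabla v|^Ndx,\qquad
\int\Phi(v)\,d\nu\le\int\Phi(v^*)\,d\nu
\end{equation}
for every continuous increasing $\Phi$ with $\Phi(0)=0$.

\begin{lemma}\label{int}
If $S$ is subcritical, then $\sup_{u\in S}|f(\cdot,u)|_q<\infty$ for some $q>1$.
\end{lemma}

\begin{proof}
Let $D_k\le\sigma<K$ on $S$. Since $\alpha_0(K/\omega)^{1/(N-1)}=N-\beta$, we can
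choose $q>1$ and $\alpha>q\alpha_0$ such that
$\tau:=\alpha(\sigma/\omega)^{1/(N-1)}<N-\beta$. By $(H_1)$ we have
$f(x,s)^q\le C|s|$ for $s\le k+1$, and
$f(x,s)^q\le C\big(e^{\alpha(s-k)^{N'}}-1\big)$ for $s\ge k+1$. Thus, for
$u\in S$ and $v=(u-k)^+$,
\[
|f(\cdot,u)|_q^q\le C|u|_1+C\int\big(e^{\alpha v^{N'}}-1\big)d\nu .
\]
The first term is bounded by Lemma \ref{emb}. By \eqref{cheb}, $v^*$ vanishes
outside a ball $B_R$ that does not depend on $u\in S$. By \eqref{rearr},
$\int|\nabla v^*|^N\le D_k(u)\le\sigma$. For $0<|x|<R$, H\"older's inequality
therefore gives
\begin{equation}\label{rad}
v^*(x)\le\int_{|x|}^R|(v^*)'(t)|\,dt
\le\Big(\frac\sigma\omega\Big)^{1/N}\Big(\log\frac R{|x|}\Big)^{1/N'} .
\end{equation}
Using \eqref{rearr} again, we obtain
\[
\int\big(e^{\alpha v^{N'}}-1\big)d\nu\le\int_{B_R}\Big(\frac R{|x|}\Big)^{\tau}
\frac{dx}{|x|^\beta}<\infty .\qedhere
\]
\end{proof}

\begin{lemma}\label{ball}
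Every closed ball in $E$ of radius $\rho_0=\frac12K^{1/N}$ is subcritical.
\end{lemma}

\begin{proof}
Let $u$ be the center. For $w$ in the ball,
$D_k(w)^{1/N}\le\rho_0+\big(\int_{\{w>k\}}|\nabla u|^Ndx\big)^{1/N}$.
By \eqref{cheb}, the last term tends to zero uniformly in $w$ as $k\to\infty$.
\end{proof}

\section{The functional and its compactness}

\subsection{The functional and its profile}

Define
\[
\Psi(u)=\int F(x,u)\,d\nu,\qquad
J_\eps(u)=\frac1N\|u\|^N-\Psi(u)-\eps\langle h,u\rangle,\qquad J=J_0 .
\]
The functional $\frac1N\|u\|^N$ is of class $C^1$, with derivative
\[
\langle Au,\varphi\rangle=\int\big(|\nabla u|^{N-2}\nabla u\cdot\nabla\varphi
+V|u|^{N-2}u\varphi\big)dx .
\]
The next lemma shows that $J_\eps\in C^1(E)$ and that its critical points are
the weak solutions of \eqref{P}.

\begin{lemma}\label{C1}
We have $\Psi\in C^1(E)$ and
$\langle\Psi'(u),\varphi\rangle=\int f(x,u)\varphi\,d\nu$. On each closed ball of
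radius $\rho_0$, the functional $\Psi$ is bounded and weakly sequentially
continuous.
\end{lemma}

\begin{proof}
Fix such a ball $S$, and take $q$ from Lemmas \ref{int} and \ref{ball}. For
$u\in S$, the formula $\langle G(u),\varphi\rangle=\int f(x,u)\varphi\,d\nu$
defines $G(u)\in E^*$, and $0\le\mu\Psi(u)\le\langle G(u),u\rangle\le C$. For
$u,w\in S$, Fubini's theorem gives
\begin{equation}\label{fub}
\Psi(w)-\Psi(u)=\int_0^1\langle G(u+t(w-u)),w-u\rangle\,dt .
\end{equation}
Hence $|\Psi(w)-\Psi(u)|\le C|w-u|_{q'}$, and weak sequential continuity follows
from Lemma \ref{emb}.

By \eqref{fub}, it remains to see that $G:S\to E^*$ is continuous. Let
$u_n\to u$ in $S$. Any subsequence has a further subsequence along which
$f(\cdot,u_n)\to f(\cdot,u)$ almost everywhere, and hence, by boundedness, weakly
in $L^q(\nu)$. The map $L^q(\nu)\to E^*$ is compact, being the adjoint of
$E\subset L^{q'}(\nu)$. So $G(u_n)\to G(u)$.
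\end{proof}

\begin{lemma}\label{geom}
{\rm(i)} There are $\rho\in(0,\rho_0]$ and $\delta,\eps_1>0$ such that
$J_\eps(u)\ge\delta$ whenever $\|u\|=\rho$ and $0\le\eps\le\eps_1$.

{\rm(ii)} If $0\le\phi\in E$ and $\phi\ne0$, then $J(t\phi)\to-\infty$ as
$t\to+\infty$.
\end{lemma}

\begin{proof}
By $(H_2)$, $t^{-\mu}\Psi(tu)$ is nondecreasing in $t>0$. Since $\Psi$ is bounded
on the sphere $\|u\|=\rho_0$, this gives $\Psi(u)\le C\|u\|^\mu$ for
$\|u\|\le\rho_0$. It also gives $\Psi(t\phi)\ge t^\mu\Psi(\phi)$ for $t\ge1$, where
$\Psi(\phi)>0$. Both claims follow because $\mu>N$.
\end{proof}

\subsection{The min-max value}

\begin{lemma}\label{level}
There is $0\le\phi\in E$, $\phi\ne0$, such that
$\bar c:=\max_{t\ge0}J(t\phi)<K/N$.
\end{lemma}

\begin{proof}
Write $b=N-\beta$, so that $\nu(B_r)=\omega r^b/b$. By $(H_5)$ there are
$r,s_1,\beta_1>0$ such that, with $a=m(r)r^N(N-2)!/N^N$,
\begin{equation}\label{h5}
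\beta_1\,\nu(B_r)\,e^{-ab}>K,\qquad
sf(x,s)\ge\beta_1e^{\alpha_0s^{N'}}\quad(x\in\R^N,\ s\ge s_1).
\end{equation}
Put
\[
\ell=\max\{N-1,\ \alpha_0s_1^{N'}\},\qquad L=a+\frac\ell b,\qquad
\phi(x)=\min\Big\{1,\ \frac1L\log^+\frac r{|x|}\Big\}.
\]
We have $\int|\nabla\phi|^Ndx=\omega L^{1-N}$ and
$\int_{B_r}\log^N(r/|x|)\,dx=\omega r^N(N-1)!/N^N$. By Bernoulli's inequality,
\[
\|\phi\|^N\le\omega L^{1-N}\Big(1+(N-1)\frac aL\Big)\le\omega(L-a)^{1-N}
=K\Big(\frac{\alpha_0}\ell\Big)^{N-1}.
\]
By Lemma \ref{geom}(ii), the maximum $\bar c$ is attained at some $t\ge0$. With
$y=\alpha_0t^{N'}$ we get
\[
N\bar c\le\|t\phi\|^N\le K(y/\ell)^{N-1},
\]
so it suffices to show that $y<\ell$.

Suppose that $y\ge\ell$. Then $t\ge s_1$ and
$\langle J'(t\phi),t\phi\rangle=0$. Also $\phi=1$ on $B_{re^{-L}}$, a ball of
$\nu$-measure $\nu(B_r)e^{-ab-\ell}$. Hence, by \eqref{h5},
\[
K(y/\ell)^{N-1}\ge\|t\phi\|^N=\int t\phi\,f(x,t\phi)\,d\nu
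\ge\beta_1e^y\,\nu(B_r)e^{-ab-\ell}>Ke^{y-\ell}.
\]
This is impossible, because $(y/\ell)^{N-1}\le(y/\ell)^\ell\le e^{y-\ell}$.
\end{proof}

\subsection{Palais--Smale sequences}

\begin{lemma}\label{PS}
There is a constant $C_0\ge0$ with the following property. If $0\le\eps\le1$ and
$c+C_0\eps<K/N$, then every sequence with $J_\eps(u_n)\to c$ and
$J_\eps'(u_n)\to0$ in $E^*$ has a subsequence that converges strongly in $E$.
\end{lemma}

\begin{proof}
Let $k$ be as in \eqref{AR}, and for $u\in E$ put $Tu=\min\{u,k\}$. Then
$\|Tu\|\le\|u\|$. Since $\nabla Tu=0$ on $\{u>k\}$ and $u\,Tu\le u^2$, we have
$\langle Au,Tu\rangle\le\|u\|^N-D_k(u)$. By \eqref{AR},
$\mu\Psi(u)\le\langle\Psi'(u),Tu\rangle$. Consequently
\begin{equation}\label{key}
\Big(\frac\mu N-1\Big)\|u\|^N+D_k(u)\le
\mu J_\eps(u)-\langle J_\eps'(u),Tu\rangle+2\mu\eps\|h\|_{E^*}\|u\| .
\end{equation}

For $u=u_n$ and $n$ large, the right side is at most
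$\mu K/N+(1+2\mu\|h\|_{E^*})\|u_n\|$. So $\|u_n\|\le\Lambda$ for large $n$, with
$\Lambda$ independent of $\eps$, $c$ and the sequence. Set
$C_0=2\Lambda\|h\|_{E^*}$. Because $\|u\|^N\ge D_k(u)$, the left side of \eqref{key}
is at least $\frac\mu ND_k(u)$. Therefore
\[
\limsup_{n\to\infty}D_k(u_n)\le N(c+C_0\eps)<K .
\]
A tail of the sequence is thus subcritical. By Lemma \ref{int}, the functions
$f(\cdot,u_n)$ in this tail are bounded in $L^q(\nu)$ for some $q>1$.

Pass to a subsequence with $u_n\rightharpoonup u$ in $E$. Then
$|u_n-u|_{q'}\to0$ by Lemma \ref{emb}, and so
\[
\langle Au_n-Au,u_n-u\rangle=\langle J_\eps'(u_n)+\eps h-Au,\,u_n-u\rangle
+\int f(x,u_n)(u_n-u)\,d\nu\longrightarrow0 .
\]
The left side is at least $2^{2-N}\|u_n-u\|^N$, by the elementary inequality
$(|\xi|^{N-2}\xi-|\eta|^{N-2}\eta)\cdot(\xi-\eta)\ge2^{2-N}|\xi-\eta|^N$.
\end{proof}

\begin{remark}
A small change removes $(H_3)$ from both theorems. By $(H_1)$, uniformly in $x$,
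$F(x,s)=o(e^{\alpha_0s^{N'}})$ as $s\to+\infty$. Given $\theta\in(0,1)$,
hypothesis $(H_5)$ therefore yields $k>0$ such that
$\mu F(x,s)\le\theta sf(x,s)$ for $s\ge k$. Taking $Tu=u-(1-\theta)(u-k)^+$ gives
\eqref{key} with $(1-\theta)D_k(u)$ in place of $D_k(u)$. The constants $\Lambda$
and $C_0$ are unchanged, and
$(\mu/N-\theta)\limsup D_k(u_n)\le\mu(c+C_0\eps)$. For small $\theta$ we again
have $\limsup D_k(u_n)<K$. Hypothesis $(H_3)$ is used nowhere else.
\end{remark}

\section{A nontrivial positive solution}

We use the mountain-pass theorem \cite{AR} in the following form \cite{BN}. Let
$I\in C^1(E)$ satisfy $I(0)=0$, $I\ge\delta>0$ on the sphere $\|u\|=\rho$, and
$I(e)<0$ for some $e$ with $\|e\|>\rho$. Let $c$ be the infimum of
$\max_\gamma I$ over all continuous paths $\gamma$ from $0$ to $e$. Then
$c\ge\delta$, and there is a sequence with $I(u_n)\to c$ and $I'(u_n)\to0$.

\begin{proof}[Proof of Theorem \ref{T1}]
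We treat all small $\eps\ge0$ at once. Choose $0<\eps_0\le\min\{1,\eps_1\}$ with
$\bar c+C_0\eps_0<K/N$, and let $0\le\eps<\eps_0$. Take $\phi$ from Lemma
\ref{level}. Since $h\ge0$, we have $J_\eps(t\phi)\le J(t\phi)$ for $t\ge0$. By
Lemma \ref{geom}, the mountain-pass theorem applies to $J_\eps$ with $e$ a large
multiple of $\phi$. The segment from $0$ to $e$ shows that the mountain-pass
level $c_\eps$ is at most $\bar c$. By Lemma \ref{PS}, the resulting sequence has
a subsequence converging to some $u_\eps\in E$, and
\begin{equation}\label{mp}
J_\eps'(u_\eps)=0,\qquad J_\eps(u_\eps)=c_\eps\ge\delta>0 .
\end{equation}
So $u_\eps$ is a nontrivial weak solution, and it is positive by the reduction in
Section 1. The theorem is the case $\eps=0$.
\end{proof}

\section{Multiplicity}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $0<\eps<\eps_0$. One solution is given by \eqref{mp}. By Lemma \ref{C1},
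$J_\eps$ is weakly sequentially lower semicontinuous on the ball $\|u\|\le\rho$,
so it attains its minimum there at some $v_\eps$. Choose $w\in E$ with
$\langle h,w\rangle>0$. For small $t>0$,
\[
J_\eps(v_\eps)\le J_\eps(tw)\le\frac{t^N}N\|w\|^N-\eps t\langle h,w\rangle<0 .
\]
By Lemma \ref{geom}(i), $v_\eps$ lies in the interior of the ball. It is
therefore a critical point, and hence a positive weak solution. The two
solutions are distinct because $J_\eps(v_\eps)<0<J_\eps(u_\eps)$.
\end{proof}

\end{document}
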